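\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The moduli spaces of \'etale double covers of curves of genus 9 and 11
are unirational in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic~$2$, we prove that the
moduli space $\cR_g$ of connected \'etale double covers of curves of genus~$g$
is unirational for $2\le g\le 9$ and for $g=11$. The proof uses rational
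surfaces in the first range and K3 surfaces in genus~$11$.
\end{abstract}

\section{Introduction}\label{intro}

Let $\cR_g$ be the coarse moduli space of pairs $(C,a)$, where $C$ is a smooth
curve of genus $g\ge2$ and $a\in H^1_{\text{\'et}}(C,\ZZ/2)$ is nonzero. Such a
class is the same thing as a connected \'etale double cover of~$C$.

Over the complex numbers $\cR_g$ is known to be unirational for $g\le7$. It is
rational for $g\le 4$ \cite{Dolgachev,Catanese}. Genus~$5$ is treated in
\cite{ILS,Verra2}, genus~$6$ in \cite{Donagi,Verra1} and genus~$7$ in
\cite{FV1}. Farkas and Verra also proved that $\cR_8$ and $\cR_9$ are uniruled
\cite{FV1,FV2}. In the other direction, $\cR_g$ is of general type for large $g$
\cite{FL}, and already for $g=13$ \cite{FJP}. We know of no proof that $\cR_9$
or $\cR_{11}$ is unirational in any characteristic.

Here we work over an algebraically closed field $k$ of characteristic~$2$. We
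prove (Theorem~\ref{main}) that $\cR_g$ is then unirational for all $g\le11$,
except possibly $g=10$. Our argument does not reach genus~$10$, and it says
nothing about other characteristics.

The starting point is Artin--Schreier theory, which identifies double covers of
$C$ with the classes in $H^1(C,\cO_C)$ fixed by Frobenius. If $C$ is the curve
$F=0$ on a surface, the fixed point equation is \emph{linear} in~$F$. So instead
of choosing the curve and solving for the cover, we may try to choose the
cohomology class and solve for the curve. In Section~\ref{covers} we find
conditions under which this works.

For $g\le9$ we apply this to Severi's families of curves with nodes at general
points (Section~\ref{nodal}). Genus~$9$ is the limiting case, with nine
equations in nine unknowns. We check that they are independent by placing the
nodes at the points of the dual Hesse configuration.

On a K3 surface there is one equation too many, but it turns out to hold
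automatically when the genus is odd. To use this we need a unirational family of
surfaces of degree~$20$ whose hyperplane sections dominate $\cM_{11}$. In
characteristic zero the general curve of genus~$11$ lies on a unique K3 surface
\cite{MoriMukai,Mukai}, and Barros \cite{Barros} used nodal hyperplane sections
to study the moduli of these surfaces. In Sections~\ref{extending}
and~\ref{family} we prove the analogous facts that we need in
characteristic~$2$. We control extensions by the normal module, as in
\cite{Wahl}, and compute on a union of planes, as in \cite{CLM}.

\section{Double covers of curves on a surface}\label{covers}

We write $\varphi$ for the maps on cohomology induced by the absolute Frobenius.
For a smooth projective curve the Artin--Schreier sequence gives
\[
H^1_{\text{\'et}}(C,\ZZ/2)=\{a\in H^1(C,\cO_C)\mid \varphi(a)=a\},
\]
and the same holds in families. The stack of pairs $(C,a)$ is therefore \'etale
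over the stack of curves, although it is not finite over it. As in \cite{ILS},
irreducibility lets us test dominance on $\cM_g$.

\begin{lemma}\label{dominant}
A rational map from an irreducible variety to $\cR_g$ is dominant if its
composite with $\cR_g\to\cM_g$ is dominant.
\end{lemma}

\begin{proof}
Every component of $\cR_g$ dominates $\cM_g$ and has dimension $3g-3$. By a
theorem of Ekedahl \cite{Ekedahl} (see also \cite{AchterPries}), the geometric
monodromy group of $H^1_{\text{\'et}}(C,\ZZ/p)$ for the generic curve of genus
$g$ in characteristic $p$ is $\mathrm{GL}_g(\ZZ/p)$. This is transitive on
nonzero vectors, so $\cR_g$ is irreducible.
\end{proof}

Let $S$ be a connected reduced projective Gorenstein surface with
$H^1(\cO_S)=0$, and let $L$ be a line bundle on $S$. Put
\[
V=H^0(S,L),\qquad W=H^2(S,L^{-1}).
\]
The trace $\Tr\colon H^2(\omega_S)\to k$ makes $W$ dual to
$H^0(\omega_S\otimes L)$. For $a\in W$ we have $\varphi(a)\in H^2(L^{-2})$, and
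hence a linear map
\[
\mu_a\colon V\to W,\qquad F\mapsto F\varphi(a).
\]

\begin{lemma}\label{equations}
If $F\in V$ defines a smooth connected curve $C$, then
$H^1_{\text{\'et}}(C,\ZZ/2)$ is the set of $a\in W$ such that
\[
\mu_a(F)=a\ \text{ in }W,\qquad Fa=0\ \text{ in }H^2(\cO_S).
\]
For any $F\in V$ the first equation has only finitely many solutions $a$.
\end{lemma}

\begin{proof}
The sequence $0\to L^{-1}\to\cO_S\to\cO_C\to0$ identifies $H^1(\cO_C)$ with the
kernel of $F\colon W\to H^2(\cO_S)$. Since $(uF)^2=(Fu^2)F$, Frobenius acts on
the ideal sheaf $L^{-1}$ by $u\mapsto Fu^2$. So it acts on $H^1(\cO_C)$ by
$a\mapsto F\varphi(a)$. For the last statement, the differential of
$a\mapsto a-F\varphi(a)$ is the identity.
\end{proof}

\begin{definition}
The pair $(S,L)$ is admissible if, for general $a\in W$, the map $\mu_a$ is
surjective and every solution of $\mu_a(F)=a$ satisfies $Fa=0$.
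\end{definition}

\begin{proposition}\label{criterion}
Let $(S_b,L_b)$ be a flat family of such pairs over a unirational variety $B$,
whose general member is admissible. Suppose that for general $b$ the general
curve in $|L_b|$ is smooth and connected of genus $g\ge2$, and that these curves
dominate $\cM_g$. Then $\cR_g$ is unirational.
\end{proposition}

\begin{proof}
After shrinking $B$, the spaces $V_b$ and $W_b$ are the fibres of vector bundles
$\mathcal V$ and $\mathcal W$. Let $\mathcal W^\circ\subset\mathcal W$ be the
dense open set where $a\neq0$ and $\mu_a$ is surjective, and put
\[
P=\{(b,a,F)\mid (b,a)\in\mathcal W^\circ,\ F\in V_b,\ \mu_a(F)=a\}.
\]
This is a bundle of affine spaces over $\mathcal W^\circ$. So it is unirational,
and its dimension is that of $\mathcal V$. By Lemma~\ref{equations} the
projection $P\to\mathcal V$ has finite fibres, so it is dominant. The equation
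$Fa=0$ holds on a dense subset of $P$, hence everywhere. Thus
Lemma~\ref{equations} gives a rational map $P\dashrightarrow\cR_g$, which is
dominant by Lemma~\ref{dominant}.
\end{proof}

To produce admissible pairs we use some elementary properties of symmetric
matrices in characteristic~$2$.

\begin{lemma}\label{matrix}
Let $M$ be a symmetric $n\times n$ matrix whose entries are linear forms in
$a_1^2,\dots,a_n^2$, where the $a_i$ are indeterminates, and suppose that
$M_{ii}=a_i^2$. Then $\det M\ne0$ and
$\sum_{i,j}a_i(M^{-1})_{ij}a_j=n$ in $k(a_1,\dots,a_n)$.
\end{lemma}

\begin{proof}
In the expansion of $\det M$ the terms of $\sigma$ and $\sigma^{-1}$ cancel
unless $\sigma^2=1$. The term of an involution $\sigma\ne1$ has a factor
$M_{ij}^2$, so each of its monomials is divisible by some $a_l^4$. Hence
$a_1^2\cdots a_n^2$ has coefficient $1$ in $\det M$. Next, terms with $i\ne j$
cancel in pairs in both of the following double sums, so
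\[
\sum_{i,j}a_i(M^{-1})_{ij}a_j=\sum_iM_{ii}(M^{-1})_{ii}
=\sum_{i,j}M_{ij}(M^{-1})_{ji}=n.\qedhere
\]
\end{proof}

We call $w\in H^0(\omega_S^{-1})$ \emph{ordinary} if the map
$\xi\mapsto w\varphi(\xi)$ on $H^2(\omega_S)$ is not zero. If $S$ is rational
and $w$ defines an elliptic curve, this means that the curve is ordinary, by the
proof of Lemma~\ref{equations}. If $w$ is nowhere zero, it means that Frobenius
is nonzero on $H^2(\cO_S)$, and we then call $S$ ordinary.

\begin{proposition}\label{admissible}
The pair $(S,L)$ is admissible in each of the following cases:
\begin{enumerate}
\item[(i)] $H^2(\cO_S)=0$ and $\omega_S^{-1}$ has an ordinary section;
\item[(ii)] $\omega_S\cong\cO_S$, the surface $S$ is ordinary and $h^0(L)$ is
even.
\end{enumerate}
\end{proposition}

\begin{proof}
Scale the ordinary section $w$ so that $\Tr(w\varphi(\xi))=\Tr(\xi)^2$. Let
$A_1,\dots,A_n$ be a basis of $H^0(\omega_S\otimes L)$, and use
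$a_i=\Tr(A_ia)$ as coordinates on $W$. The symmetric matrix
\[
M_{ij}=\Tr\big(wA_iA_j\,\varphi(a)\big)
\]
has entries linear in the $a_l^2$, and $M_{ii}=\Tr(w\varphi(A_ia))=a_i^2$. If
$F=w\sum c_iA_i$, then $\mu_a(F)$ has coordinate vector $Mc$. By
Lemma~\ref{matrix}, $\mu_a$ is surjective for general $a$. This proves~(i).

In case (ii) every $F\in V$ has this form, and $n=h^0(L)$. The only solution of
$\mu_a(F)=a$ is $c=M^{-1}a$. For this solution
$\Tr(w^{-1}Fa)=\sum c_ia_i=n$, which is zero in~$k$.
\end{proof}

\section{Nodal curves on rational surfaces}\label{nodal}

For $2\le g\le9$ we choose a surface $X$, a line bundle $L_0$ on $X$ and an
integer $\delta$ as follows. If $g=8$ we take $X=\PP^1\times\PP^1$,
$L_0=\cO(5,5)$ and $\delta=8$. Otherwise $X=\PP^2$ and $L_0=\cO(d)$, with
\[
\begin{array}{c|ccccccc}
g&2&3&4&5&6&7&9\\ \hline
d&4&4&5&6&6&7&8\\
\delta&1&0&2&5&4&8&12
\end{array}
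\]
For a set $Z\subset X$ of $\delta$ points let $S$ be the blow-up of $X$ at $Z$,
with exceptional curves $E_i$, and put $L=L_0-2\sum E_i$. Curves in $|L|$ have
arithmetic genus~$g$. We write $H$ for $\cO(1)$ or $\cO(1,1)$.

We use Bertini's theorems in a form valid in all characteristics
\cite[Theorem~6.3]{Jouanolou}: on an open set where a linear system gives an
embedding, its general member is smooth and irreducible.

\begin{lemma}\label{moduli}
Suppose that for general $Z$ the general $C\in|L|$ is smooth and connected. If
$X=\PP^2$, suppose also that the forms of degree $d-4$ vanishing on $Z$ have no
linear syzygies. Then these curves dominate $\cM_g$ as $Z$ varies.
\end{lemma}

\begin{proof}
Let $f\colon C\to X$ be the natural map. We claim that $H^1(f^*T_X)=0$. If
$X=\PP^2$, the Euler sequence shows that the dual of this space is the kernel of
\[
H^0(\PP^2,\cO(1))\otimes H^0(\omega_C(-H))\to H^0(\omega_C).
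\]
By adjunction on $S$, the spaces $H^0(\omega_C(-H))$ and $H^0(\omega_C)$ consist
of the forms of degrees $d-4$ and $d-3$ vanishing on $Z$. So the kernel is zero.
If $X=\PP^1\times\PP^1$, adjunction identifies the dual of $H^1(f^*T_X)$ with
the forms of bidegrees $(1,3)$ and $(3,1)$ vanishing at eight general points,
and there are none.

Therefore $\Hom(C,X)$ has dimension at most
$\chi(f^*T_X)=-K_X\cdot L_0+2-2g$ at $f$. The pairs $(Z,C)$ form a family of
dimension at least
\[
\dim|L_0|-\delta=-K_X\cdot L_0+g-1,
\]
and $f$ determines the pair, since $Z$ is the singular locus of $f(C)$. So the
image in $\cM_g$ has dimension at least $3g-3$.
\end{proof}

\begin{proposition}\label{small}
If $2\le g\le8$ and $Z$ is general, then $(S,L)$ is admissible and the
hypotheses of Lemma~\ref{moduli} hold.
\end{proposition}

\begin{proof}
As $\delta\le8$, the general $Z$ consists of general points on a general
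anticanonical curve of $X$. Its strict transform $E\in|-K_S|$ is an ordinary
elliptic curve, so Proposition~\ref{admissible}(i) applies.

If $g\le6$ then $S$ is a del Pezzo surface of degree at least~$4$ and $K_S+L$ is
base point free. So $L$ is very ample.

If $g=7$ or $8$ then $L=H+2E$, so $|L|$ embeds the complement of
$E\cup\bigcup E_i$. Let $D$ be $H$ or $H-E_i$. Then $H^1(D)=0$, and $D+E$ and
$D+2E$ have positive degree on $E$. Hence $H^1(D+E)=H^1(D+2E)=0$. It follows
that $|L|$ cuts complete linear systems on $E$ and on each $E_i$. These are very
ample, so the general member of $|L|$ meets those curves transversally. It is
therefore smooth and connected.

Finally, for $g\le7$ the space of forms of degree $d-4$ through $Z$ either has
dimension at most one or is a pencil of conics or cubics without fixed
component. In neither case is there a linear syzygy.
\end{proof}

In genus~$9$ there is no anticanonical curve, and we make a direct calculation.

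\begin{proposition}\label{nine}
If $g=9$ and $Z$ is general, then $h^0(L)=9$, the pair $(S,L)$ is admissible and
the hypotheses of Lemma~\ref{moduli} hold.
\end{proposition}

\begin{proof}
Take coordinates $x_1,x_2,x_3$, with indices modulo $3$, and put
\[
u_i=x_{i+1}^3+x_{i+2}^3,\qquad m_i=x_{i+1}x_{i+2},\qquad \Pi=u_1u_2u_3.
\]
Note that $u_1+u_2+u_3=0$. The nine lines $\Pi=0$ meet in twelve triple points,
four on each line, and nowhere else. We take these points as $Z$. We shall see
that the spaces of quartics and quintics through $Z$, and of octics singular
along $Z$, have the least possible dimensions $3$, $9$ and $9$. All our
assertions are then open conditions, so it is enough to check them for this~$Z$.

\emph{The octics.} For each of the nine lines $\ell$, the octic $\Pi/\ell$ is
singular along~$Z$. The restriction to $\ell$ of any octic singular along $Z$
has four prescribed double zeros, so it is a multiple of the restriction of
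$\Pi/\ell$. An octic vanishing on all nine lines is zero. Hence the $\Pi/\ell$
form a basis of $V$.

These sections embed the complement of $\Pi=0$. The section $\Pi/\ell$ of $L$
has no zero on the strict transform of $\ell$. The three sections belonging to
the lines through a point of $Z$ restrict to a basis of $H^0(\cO(2))$ on the
corresponding exceptional curve. So the general $C\in|L|$ misses the strict
transforms of the lines and meets each $E_i$ transversally. It is smooth and
connected, and $h^0(\omega_S\otimes L)=g=9$.

\emph{The quartics and quintics.} The three lines $u_1=0$ contain successively
$4$, $3$ and $3$ new points of $Z$, and two points are left. Restricting to
these lines in turn shows that $Z$ imposes independent conditions on quartics.
So the quartics through $Z$ are spanned by the three forms $x_iu_i$. The nine
quintics
\[
q_{ij}=x_j\cdot x_iu_i
\]
are linearly independent: the exponents modulo $3$ determine $\{i,j\}$, and
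$u_i$ and $u_j$ are independent for $i\ne j$. Thus there are no linear syzygies,
and the $q_{ij}$ form a basis of $H^0(\omega_S\otimes L)$.

\emph{Admissibility.} Since $H^2(\cO_S)=0$, we need only find one $a$ for which
the pairing $(F,A)\mapsto\Tr(FA\varphi(a))$ between $V$ and
$H^0(\omega_S\otimes L)$ is nondegenerate. The Serre dual of $\varphi$ is the
Cartier operator. On homogeneous forms it sends $G$ to the square root of
$\partial G$, where $\partial=\partial^3/\partial x_1\partial x_2\partial x_3$
(see \cite[Section~1.3]{BrionKumar}). So up to a nonzero constant the pairing is
$\lambda(\partial(FA))$, where $\lambda$ is the linear form on the span of the
$q_{ij}^2$ given by $\lambda(q_{ij}^2)=\Tr(q_{ij}a)^2$.

The operator $\partial$ is linear over squares, and
\[
\partial u_j=0,\qquad \partial(m_iu_i)=0,\qquad
\partial(m_iu_j)=x_i^2\quad(j\ne i).
\]
Also $\Pi=u_i^2u_{i+1}+u_{i+1}^2u_i$. These rules give the following values of
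$\partial(FA)$, for all $i$ and $j$:
\[
\begin{array}{c|ccc}
 & A=m_iu_{i+1} & A=m_iu_i & A=x_i^2u_i\\ \hline
F=x_j^2u_j^2 & q_{ji}^2 & 0 & 0\\[2pt]
F=x_j^2u_ju_{j+1} & * & q_{ij}^2 & 0\\[2pt]
F=m_ju_{j+1}u_{j+2} & * & * & q_{ij}^2
\end{array}
\]
All these quintics lie in the span of the $q_{ij}$. The octics in the first and
third rows are products of two quartics through $Z$. Those in the second row are
$\Pi x_j^2/u_{j+2}$, and lie in $V$ by partial fractions. Now choose $a$ so that
$(\lambda(q_{ij}^2))$ is the identity matrix. The matrix of the pairing is then
unipotent.
\end{proof}

\begin{corollary}\label{pointed}
There is a family of smooth $4$-pointed curves of genus $9$ over a rational
variety which dominates $\cM_{9,4}$.
\end{corollary}

\begin{proof}
Consider the tuples $(Z,C,p_1,\dots,p_4)$, with $Z$ ordered and general,
$C\in|L|$ smooth and the $p_i\in C$ distinct. They form an irreducible variety
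of dimension $24+8+4$, which dominates $\cM_{9,4}$. Four general points of $C$
impose independent conditions on $V$. So this variety is birational to a
$\PP^4$-bundle over an open subset of $(\PP^2)^{16}$, namely the bundle of
octics singular at twelve points and passing through four more.
\end{proof}

\section{Extending canonical curves of genus 11}\label{extending}

Let $C\subset\PP^{10}$ be a stable curve of genus $11$, embedded by $\omega_C$,
over an algebraically closed field of any characteristic. Let $P$ be the
polynomial ring in the coordinates $y_1,\dots,y_{11}$, let $I$ be the ideal of
$C$ and put $A=P/I$. We write $N_j$ for the part of degree $j$ of $\Hom_P(I,A)$.
The derivations $\partial/\partial y_i$ define elements of $N_{-1}$.

\begin{definition}
The curve $C$ is good if $A$ is Gorenstein, $I$ is generated by quadrics,
$N_{-2}=0$, $\dim N_{-1}\le12$ and the $\partial/\partial y_i$ are linearly
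independent in $N_{-1}$.
\end{definition}

This is an open condition in families, including families of mixed
characteristic.

An \emph{extension} of a good curve $C$ is a surface $S\subset\PP^{11}$ defined
by a homogeneous ideal $J\subset P[t]$ which reduces to $I$ modulo $t$, such
that $t$ is not a zero divisor on $P[t]/J$. This ring is again Gorenstein, and
\[
\omega_S\cong\cO_S,\qquad H^1(\cO_S)=0,\qquad h^0(\cO_S(1))=12.
\]
Each quadric $f\in I$ has a unique lift $f+tf'+t^2f''\in J$, where $f'\in P$ is
linear and $f''$ is constant. These lifts generate $J$. The map $f\mapsto f'$
defines an element $\nu\in N_{-1}$, which we call the class of $S$. We say that
$S$ is \emph{nontrivial} if $\nu$ is not in the span of the
$\partial/\partial y_i$.

\begin{lemma}\label{unique}
An extension of a good curve is determined by its class. A trivial extension is
a cone. Any two nontrivial extensions differ by an automorphism of $\PP^{11}$
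fixing the hyperplane $t=0$ pointwise.
\end{lemma}

\begin{proof}
Let $f_i$ be a basis of the quadrics in $I$. For each relation $\sum r_if_i=0$
choose $r_i'$ with $\sum(r_if_i'+r_i'f_i)=0$. The class of $\sum r_i'f_i'$ in
$A$ does not depend on this choice, because $\nu$ is a homomorphism. The
relation lifts to $J$, and comparing coefficients of $t^2$ gives
\begin{equation}\label{second}
\sum r_if_i''=-\sum r_i'f_i'\quad\text{in }A.
\end{equation}
Two solutions $(f_i'')$ of these equations differ by an element of $N_{-2}=0$.
This proves the first statement. The substitution $y_i\mapsto y_i+c_it$,
$t\mapsto ct$ replaces $\nu$ by $c\nu+\sum c_i\,\partial/\partial y_i$, and the
other statements follow.
\end{proof}

Let $\cU$ be the scheme over the Witt vectors of $k$ which parametrises good
curves in $\PP^{10}$. It is a $\mathrm{PGL}_{11}$-torsor over an open substack
of $\overline{\cM}_{11}$. So it is smooth, with irreducible fibres~\cite{DM}.

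\begin{proposition}\label{exist}
Let $u_0\in\cU(k)$ and let $S$ be a nontrivial extension of $C_{u_0}$. Then over
some neighbourhood of $u_0$ there is a flat family of nontrivial extensions
$S_u$ of the curves $C_u$, with $S_{u_0}=S$.
\end{proposition}

\begin{proof}
Let $R$ be the local ring of $\cU$ at $u_0$, and let $K$ be an algebraic closure
of its field of fractions, which has characteristic zero. The coordinate ring
$A_R$ of the universal curve has free graded pieces. Choose a graded free
presentation $G_1\to G_0$ of its ideal, with the basis of $G_0$ mapping to a
basis $f_i$ of the quadrics. For every fibre, $N_j$ is the kernel of the
corresponding specialisation of the map of free $R$-modules
\[
\psi_j\colon\Hom(G_0,A_R)_j\to\Hom(G_1,A_R)_j.
\]
As $\psi_{-2}$ is injective over $k$, it is a split injection.

By the theorem of Mori and Mukai \cite{MoriMukai}, the general curve of genus
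$11$ in characteristic zero is a hyperplane section of a K3 surface in
$\PP^{11}$. So $C_K$ has an extension which is not a cone, and is therefore
nontrivial. Hence the kernel of $\psi_{-1}$ has dimension $12$ over both $K$
and~$k$. It is thus a direct summand, and its formation commutes with base
change. Lift the class of $S$ to an element $\nu\colon f_i\mapsto f_i'$ of this
kernel. Together with the $\partial/\partial y_i$ it forms a basis. After a
substitution as in Lemma~\ref{unique}, the K3 surface over $K$ has class~$\nu$.

Its constants $f_i''\in K$ solve the equations \eqref{second}. These say that
$\psi_{-2}(f'')$ equals a vector defined over $R$. Since $\psi_{-2}$ is a split
injection, the $f_i''$ lie in $R$. Their reductions solve \eqref{second} over
$k$, so they are the constants belonging to $S$. The graded ring
\[
R[y_1,\dots,y_{11},t]/(f_i+tf_i'+t^2f_i'')
\]
therefore defines $S$ over $k$ and the K3 surface over $K$. These have the same
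Hilbert function, so the ring is flat over $R$. It spreads out to a flat graded
algebra over a neighbourhood of $u_0$. The Hilbert function shows that $t$ is
not a zero divisor in any fibre, and nontriviality is an open condition.
\end{proof}

We now need one example. Index the coordinates $x_v$ of $\PP^{11}_k$ by the
vertices of an icosahedron. Let $S_0$ be the union of the twenty coordinate
planes corresponding to its triangles. Its ideal $J_0$ is generated by the
monomials $x_cx_d$ with $c$ and $d$ distinct and not adjacent.

The coordinate ring of $S_0$ is the Stanley--Reisner ring of a sphere. So it is
Gorenstein and $\omega_{S_0}\cong\cO_{S_0}$ \cite[Chapter~5]{BrunsHerzog}. The
group $H^2(\cO_{S_0})$ is the second cohomology of the sphere with coefficients
in $k$, and Frobenius acts through the coefficients. Hence $S_0$ is ordinary.

Put $t=\sum x_v$ and $C_0=S_0\cap\{t=0\}$. This is a canonically embedded stable
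curve of genus $11$, with one line for each triangle. The three nodes on the
line of a triangle $\{p,q,r\}$ are the zeros of $x_p$, $x_q$ and $x_r$.

\begin{lemma}\label{icosahedron}
The curve $C_0$ is good and $S_0$ is a nontrivial extension of it.
\end{lemma}

\begin{proof}
Only the conditions on $N_{-2}$ and $N_{-1}$ need proof. Fix a vertex $c$, and
call the six vertices which are neither equal nor adjacent to $c$ distant. If
$d$ and $e$ are distant and $\nu\in N_j$, then
\begin{equation}\label{syzygy}
x_e\,\nu(x_cx_d)=x_d\,\nu(x_cx_e).
\end{equation}
For $d\ne e$ the forms $x_d$ and $x_e$ are independent on $C_0$, so $N_{-2}=0$.

Let $\nu\in N_{-1}$. By \eqref{syzygy} there is a regular function $h$, on the
open set where some distant coordinate is nonzero, such that
$\nu(x_cx_d)=hx_d$ for all distant $d$. Ten triangles have at least two distant
vertices. Their lines lie in this open set and form a connected curve, so $h$
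has a constant value $\gamma_c$ on them.

Each of the other five triangles not containing $c$ has just one distant vertex
$d$. Its line meets those ten lines in two points. The linear form
$\nu(x_cx_d)-\gamma_cx_d$ vanishes at both points, so $h=\gamma_c$ on this line
too. Thus, for all distant $d$, we have $\nu(x_cx_d)=\gamma_cx_d$ on every line
whose triangle omits~$c$.

No triangle contains both $c$ and $d$, so
$\nu(x_cx_d)=\gamma_cx_d+\gamma_dx_c$ on the whole of $C_0$. In other words
$\nu=\sum\gamma_v\,\partial/\partial x_v$. The same formula shows that these
twelve operators are independent. The combinations with $\sum\gamma_v=0$ are the
constant derivations of $k[x_v]/(t)$, whereas the class of $S_0$ is
$\partial/\partial t$, which has $\sum\gamma_v=1$.
\end{proof}

\begin{corollary}\label{neighbourhood}
Over an open neighbourhood $U\subset\cU_k$ of $C_0$ there is a flat family of
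nontrivial extensions $S_u$ such that every pair $(S_u,\cO(1))$ is admissible.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{exist} to $S_0$. Being ordinary is an open condition and
$h^0(\cO_{S_u}(1))=12$ is even, so Proposition~\ref{admissible}(ii) applies.
\end{proof}

\section{A unirational family of surfaces}\label{family}

In this section we show that the general surface $S_u$ already occurs as the
extension of a curve with two nodes. Let $\Delta\subset U$ be the locus of
curves with at least two nodes.

\begin{lemma}\label{Delta}
The variety $\Delta$ is irreducible and unirational.
\end{lemma}

\begin{proof}
A stable curve with very ample dualising sheaf cannot be disconnected by
removing one or two nodes, by the residue theorem. So smoothing all but two
nodes of a curve in $\Delta$ gives an irreducible curve. Thus the curves
obtained from $\cM_{9,4}$ by gluing the marked points in pairs are dense
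in~$\Delta$. Glue the family of Corollary~\ref{pointed} in this way and take the
bundle of bases of $H^0(\omega)$. This is a rational variety
dominating~$\Delta$.
\end{proof}

\begin{lemma}\label{twonodes}
There is a point $u\in U$ such that the hyperplane $t=0$ is tangent to $S_u$ at
two smooth points with disjoint tangent planes.
\end{lemma}

\begin{proof}
We deform $S_0$ at two opposite vertices, in the manner of \cite{AC}. Let $x_0$
be the coordinate of one of them, and let $x_1,\dots,x_5$ be those of its
neighbours in cyclic order. For $r\in k$ put $s=r+r^3$. Replace the generators
$x_2x_5$, $x_2x_4$ and $x_3x_5$ of $J_0$ by
\[
x_2x_5+r^2x_0x_1+rs\,x_0^2,\qquad x_2x_4+r\,x_0x_3,\qquad x_3x_5+s\,x_0x_4.
\]
Make the same change at the opposite vertex, using the other six coordinates.
Call the resulting ideal $J_r$.

Suppose $rs\ne0$. The scheme $\Sigma_r$ defined by $J_r$ contains the ten planes
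of $S_0$ which involve neither of the two vertices. In the span of
$x_0,x_1,x_2,x_5$ it contains the smooth quadric
\[
Q\colon\ x_2x_5+r^2x_0x_1+rs\,x_0^2=0.
\]
In the span of $x_0,x_2,x_3,x_4,x_5$ it contains the cubic scroll
\[
\operatorname{rank}\begin{pmatrix}x_2&sx_0&x_3\\ rx_0&x_5&x_4\end{pmatrix}\le1.
\]
There are also a quadric $Q'$ and a scroll at the opposite vertex. So $\Sigma_r$
contains a surface of degree $20$.

Give the two chosen vertices weight $0$ and all others weight $1$. The ideal of
terms of highest weight of $J_r$ contains $J_0$. As $J_0$ is radical and
equidimensional of degree $20$, the two ideals are equal. Hence $J_r$ has the
same Hilbert function as $J_0$, and the family is flat at $r=0$.

For general $r$ it follows that $\Sigma_r$ is a nontrivial extension of a curve
$C_u$ with $u\in U$. By Lemma~\ref{unique} we may identify it with $S_u$. Being
Cohen--Macaulay of degree $20$, it is the reduced union of the components
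listed above.

On the span of $Q$ the equation $t=0$ reads $x_1=x_0+x_2+x_5$. It cuts $Q$ in
the pair of lines
\[
(x_2+r^2x_0)(x_5+r^2x_0)=0.
\]
At their intersection $x_0=x_1\ne0$, so this point lies on no other component
of~$\Sigma_r$. It is therefore a smooth point at which $t=0$ is tangent. There
is a similar point on $Q'$, and the spans of $Q$ and $Q'$ are disjoint.
\end{proof}

\begin{proposition}\label{eleven}
The smooth hyperplane sections of the surfaces $S_u$ with $u\in\Delta$ dominate
$\cM_{11}$.
\end{proposition}

\begin{proof}
Let $Y$ be the scheme of tuples $(u,p,p',\Lambda)$, where $u\in U$, the points
$p$ and $p'$ are smooth points of $S_u$ with disjoint tangent planes, and
$\Lambda$ is a hyperplane containing both tangent planes. It is smooth over~$U$.

Let $Y^\circ\subset Y$ be the open subset where $S_u\cap\Lambda$ is projectively
equivalent to a curve $C_{u'}$ with $u'\in U$, and $S_u$ is a nontrivial
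extension of it. By Lemma~\ref{twonodes}, $Y^\circ$ is not empty. So its image
in $U$ is open and dense.

At a point of $Y^\circ$ the curve $S_u\cap\Lambda$ is singular at $p$ and $p'$,
so $u'\in\Delta$. By Lemma~\ref{unique}, $S_u$ is projectively equivalent to
$S_{u'}$. Thus for general $u\in U$ the curve $C_u$ is a hyperplane section of
some $S_{u'}$ with $u'\in\Delta$. Since $U$ dominates $\cM_{11}$, the result
follows.
\end{proof}

\section{Conclusions}\label{conclusions}

It remains to feed the families constructed above into the criterion of
Section~\ref{covers}.

\begin{theorem}\label{main}
Over an algebraically closed field of characteristic $2$, the moduli space
$\cR_g$ of connected \'etale double covers of curves of genus $g$ is unirational
for $2\le g\le9$ and for $g=11$.
\end{theorem}

\begin{proof}
We apply Proposition~\ref{criterion}. For $g\le9$ take for $B$ an open subset of
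$X^\delta$. The hypotheses hold by Lemma~\ref{moduli} and
Propositions~\ref{small} and~\ref{nine}. For $g=11$ take $B=\Delta$. The
hypotheses hold by Corollary~\ref{neighbourhood}, Lemma~\ref{Delta} and
Proposition~\ref{eleven}.
\end{proof}

Forgetting the cover, we obtain in characteristic~$2$ a result which over the
complex numbers is due to Chang and Ran \cite{ChangRan}.

\begin{corollary}
$\cM_{11}$ is unirational in characteristic $2$.
\end{corollary}

\end{document}
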